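\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rrr}{{\underline{r}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PPC}{\mathcal{P}_{\mathrm{c}}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[The critical constant in the Dvoretzky covering problem]{The critical constant in the Dvoretzky covering problem for general measures in all dimensions}
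\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the threshold in the Dvoretzky covering problem for random balls in $\R^d$, for an arbitrary distribution of the centres, arbitrary radii and arbitrary analytic target sets. The main result says that Billard's second moment condition is sharp up to a logarithmic factor in its kernel, so that it always gives the critical constant. In this generality the threshold was known only on the line. The proof uses no geometry. It applies to independent random sets from any class of finite Vapnik--Chervonenkis dimension, and the underlying inequality fails for every other class. The logarithmic factor is unavoidable when $d\geq2$, and its power must grow linearly with $d$.

As applications, we obtain a formula for the critical constant for the radii $(cn^{-1/s})_n$ and every measure on $\R^d$, and a formula for the Hausdorff dimension of the uncovered set. We also show that strongly separated self-conformal sets on the line are always covered at the critical constant.
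\end{abstract}

\maketitle

\section{Introduction}

Fix a Borel probability measure $\mu$ on $\R^d$ and a non-increasing sequence $\rrr=(r_n)_n$ of positive numbers tending to zero. Choose $\omega_1,\omega_2,\ldots$ independently with law $\mu$, write $\Pb_\mu$ for their joint law, and let
\[
E_{\rrr}\coloneqq\limsup_{n\to\infty}B(\omega_n,r_n)
\]
be the \emph{random covering set}. Balls are open and Euclidean unless stated otherwise. The \emph{Dvoretzky covering problem} is to decide whether a given analytic set $A\subset\R^d$ is contained in $E_\rrr$. This event has probability zero or one.

The classical way to show that $A$ is not covered is Billard's second moment method. It involves only the expected number of balls containing two given points,
\begin{equation}\label{eq:K}
K_{\mu,\rrr}(x,y)\coloneqq\sum_{n=1}^\infty\mu(B(x,r_n)\cap B(y,r_n)),
\end{equation}
and it applies when $A$ has positive capacity for the kernel $\exp K_{\mu,\rrr}$. Anttila and Myllyoja \cite{AM} recently proved that on the line this is the only obstruction to covering. Their argument depends on the order of $\R$, and they leave higher dimensions open. We show that, in every dimension and for all $\mu$ and $\rrr$, Billard's method finds the exact density of balls at which $A$ becomes covered. We also show that for $d\geq2$ the values of \eqref{eq:K} on $A\times A$ do not determine what happens at that density.

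\subsection{Coverings driven by the Lebesgue measure}
Dvoretzky \cite{Dvoretzky} posed the problem for uniformly distributed arcs on the circle. For the radii $c/n$, the critical constant $c=\frac12$ was located by Kahane and Billard; see \cite{Billard,KahaneBook}. Shepp \cite{Shepp} found a series criterion for covering the whole circle with arbitrary radii. Kahane \cite{Kahane1990} proved the capacity criterion for compact subsets of the circle, and for homothetic simplices in higher dimensions. Coverings of $\T^d$ by convex sets were studied by El H\'elou \cite{ElHelou}. Very recently, Zhou \cite{Zhou} proved that uniformly distributed balls cover all of $\T^d$ exactly when Billard's kernel is not integrable.

\subsection{Coverings driven by general measures}
Fan and Karagulyan \cite{FK} treated a class of absolutely continuous measures on the circle. For the radii $(cn^{-1/s})_n$, the critical exponent was found in special cases by Tang \cite{Tang} and Seuret \cite{Seuret}, and for all measures on $\R^d$ in \cite{AM}. The main result of the latter paper is the following.

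\begin{theorem}[{\cite[Theorem 2.1]{AM}}]\label{thm:AM}
Let $d=1$ and let $A\subset\R$ be analytic. Then $A\subset E_\rrr$ almost surely if and only if $\iint\exp K_{\mu,\rrr}\dd\nu\dd\nu=\infty$ for every probability measure $\nu$ with compact support in $\{x\in A\colon\sum_n\mu(B(x,r_n))^2<\infty\}$.
\end{theorem}

From this they derive the critical constant $c$ for natural measures on strongly separated self-conformal subsets of $\R$. They question whether it can be described for general measures, even on the line. They also suspect that covering at the critical constant depends on the self-conformal set. We settle both points.

When $d\geq2$, the usual way to prove covering is to discretise $A$ and shrink the balls slightly. For general $\mu$ and $\rrr$ this can change the model completely, because all the mass of $B(x,r_n)$ may lie near its boundary. Our main idea is to abandon geometric scales. We measure the size of a ball by the mass it receives from the law of an uncovered point. A counting argument shows that, in this scale, a typical uncovered point always sees only a logarithmic number of large balls.

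\section{Main Results}

Let $\PPC(A)$ be the set of Borel probability measures with compact support in $A$. For a Borel function $K$ of two variables with values in $[0,\infty]$ and for $\kappa\geq0$, put
\[
I_\kappa(K,\nu)=\iint\frac{e^{K(x,y)}}{(1+K(x,y))^{\kappa}}\dd\nu(y)\dd\nu(x),\qquad
\capa_\kappa(K,A)=\sup_{\nu\in\PPC(A)}I_\kappa(K,\nu)^{-1}.
\]
The integrand is infinite where $K$ is, and $\infty^{-1}=\sup\emptyset=0$. We omit $\kappa$ when it is zero. Then $\capa(K_{\mu,\rrr},\cdot)$ is the capacity used in \cite{Kahane1990,AM}. A bounded change of $K$ changes these quantities by a bounded factor. Moreover, for $0<\theta<1$,
\begin{equation}\label{eq:compare}
\capa(K,A)\leq\capa_\kappa(K,A)\leq C_{\kappa,\theta}\capa(\theta K,A).
\end{equation}
For $\lambda>0$, let $\rrr^\lambda=(r_{\lceil n/\lambda\rceil})_n$. This sequence uses each radius $\lambda$ times on average.

\begin{theorem}\label{thm:main}
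Let $\mu$ be a Borel probability measure on $\R^d$, let $\rrr$ be non-increasing and tend to zero, let $A\subset\R^d$ be analytic, and write $K=K_{\mu,\rrr}$.
\begin{enumerate}
\item If $\capa(K,A)>0$, then $A$ is $\Pb_\mu$-almost surely not covered by $E_\rrr$.
\item If $\capa_{2d+2}(K,A)=0$, then $A$ is $\Pb_\mu$-almost surely covered by $E_\rrr$.
\end{enumerate}
In particular, put $\lambda_*=\sup\{\lambda>0\colon\capa(\lambda K,A)>0\}$. Then $A$ is almost surely covered by $E_{\rrr^\lambda}$ if $\lambda>\lambda_*$, and almost surely not covered if $\lambda<\lambda_*$.
\end{theorem}

Part (1) is essentially due to Billard, and the new content is part (2). The theorem does not always decide the single value $\lambda=\lambda_*$, so it does not contain the endpoint results of \cite{Shepp,Kahane1990,AM,Zhou}. The next theorem shows that this limitation belongs to the problem.

\begin{theorem}\label{thm:optimal}
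Let $d\geq2$. There are a compact set $A\subset\R^d$, radii $\rrr$ and probability measures $\mu,\mu'$ with
\[
\mu(B(x,r_n)\cap B(y,r_n))=\mu'(B(x,r_n)\cap B(y,r_n))\qquad\text{for all }x,y\in A,\ n\in\N,
\]
such that $A$ is $\Pb_{\mu'}$-almost surely covered and $\Pb_\mu$-almost surely not covered. Moreover, $\capa_\kappa(K_{\mu,\rrr},A)=0$ for every $\kappa<\lfloor d/2\rfloor$.
\end{theorem}

Thus the infimum of the exponents that work in Theorem \ref{thm:main}(2) lies between $\lfloor d/2\rfloor$ and $2d+2$. We do not know its exact value.

We deduce Theorem \ref{thm:main} from an inequality for much more general random sets. Let $X$ and $Y$ be Polish spaces, and let $(B_v)_{v\in Y}$ be subsets of $X$ such that $\{(x,v)\colon x\in B_v\}$ is Borel. For $D\in\N$, we say that this family has \emph{complexity} $(C_0,D)$ if, for all $m\geq1$ and $v_1,\ldots,v_m\in Y$,
\[
\#\{(\chi_{B_{v_1}}(x),\ldots,\chi_{B_{v_m}}(x))\colon x\in X\}\leq C_0m^D.
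\]
Such constants exist exactly when the family has finite Vapnik--Chervonenkis dimension \cite[Sections 10.2--10.3]{Matousek}. Any $m$ polynomials of degree at most $b$ on $\R^d$ have $O_{b,d}(m^d)$ sign patterns \cite[Theorem 6.2.1]{Matousek}. Hence one may take $D=d$ for sets described by boundedly many polynomial inequalities of bounded degree, such as balls, ellipsoids, simplices, tubes and annuli.

\begin{theorem}\label{thm:general}
Let $(B_v)_{v\in Y}$ have complexity $(C_0,D)$. Let $\xi_1,\xi_2,\ldots$ be independent random elements of $Y$ with arbitrary laws, and put $B_n=B_{\xi_n}$ and $K(x,y)=\sum_n\Pb(x,y\in B_n)$. Let $A\subset X$ be analytic.
\begin{enumerate}
\item There is a constant $C$, depending only on $C_0$ and $D$, such that
\begin{equation}\label{eq:mainineq}
\Pb\Bigl(A\not\subset\bigcup_{n}B_n\Bigr)\leq C\capa_{2D+2}(K,A).
\end{equation}
If the right hand side vanishes, then $A\subset\limsup_nB_n$ almost surely.
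\item Suppose that the sets $B_v$ are open and that $\sum_n\Pb(x\in B_n)^2<\infty$ for all $x\in A$. If $\capa(K,A)>0$, then $A\not\subset\limsup_nB_n$ almost surely.
\end{enumerate}
\end{theorem}

The assumption on the family is necessary for \eqref{eq:mainineq}, even if we allow the loss of a constant factor in $K$.

\begin{proposition}\label{prop:VC}
Let $\mathcal C$ be a family of infinite Vapnik--Chervonenkis dimension and let $\theta,\varepsilon>0$. There are a finite set $A$ and finitely many independent random sets $B_n\in\mathcal C\cup\{\emptyset\}$ with $\Pb(A\not\subset\bigcup_nB_n)>1-\varepsilon$ and $\capa(\theta K,A)<\varepsilon$.
\end{proposition}

Two ingredients in the proof of \eqref{eq:mainineq} are borrowed. The first is to test the capacity with the law of an uncovered point. This is the hitting distribution method of probabilistic potential theory, see for instance \cite{BPP}, and we follow \cite{AM} in selecting the point with the Jankov--von Neumann theorem. The second is the double sampling argument of Vapnik and Chervonenkis \cite{VC}, in the form with unequal samples used in \cite{KPW,SAB}. The bound it gives deteriorates with the expected number of random sets, which is infinite here. The new step, Lemma \ref{lem:scales}, removes this dependence.

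For the Hausdorff dimension of the uncovered set, the logarithmic loss disappears. Such dimensions were studied for Ahlfors regular measures in \cite{OSW}.

\begin{corollary}\label{cor:dim}
In the setting of Theorem \ref{thm:main}, suppose that $r_n=O(n^{-\delta})$ for some $\delta>0$. Then, almost surely,
\[
\dimh(A\setminus E_\rrr)=\sup\Bigl\{\alpha>0\colon\iint\frac{e^{K(x,y)}}{|x-y|^\alpha}\dd\nu(y)\dd\nu(x)<\infty\text{ for some }\nu\in\PPC(A)\Bigr\},
\]
where $\dimh\emptyset=0$.
\end{corollary}

\subsection{Critical constants for polynomial radii}
For $s>0$, put
\[
\Phi(x,\rho)=s\int_\rho^\infty\mu(B(x,r))r^{-s-1}\dd r.
\]
Let $\gamma_{\mu,s}(A)\in[0,\infty]$ be the supremum of those $\lambda>0$ for which there are $\nu\in\PPC(A)$ and $C\geq1$ with
\begin{equation}\label{eq:frostman}
\nu(B(x,\rho))\leq Ce^{-\lambda\Phi(x,C\rho)}\qquad\text{for all }x\in\spt\nu,\ \rho>0.
\end{equation}
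This is Frostman's description of Hausdorff dimension, with $\Phi(x,\rho)$ in place of $\log(1/\rho)$.

\begin{theorem}\label{thm:polynomial}
Let $\mu$ be a Borel probability measure on $\R^d$, let $A$ be analytic and let $\rrr=(cn^{-1/s})_n$. Then $A$ is $\Pb_\mu$-almost surely covered by $E_\rrr$ if $c^s>\gamma_{\mu,s}(A)$, and $\Pb_\mu$-almost surely not covered if $c^s<\gamma_{\mu,s}(A)$.
\end{theorem}

In the setting of \cite[Theorem 2.7]{AM}, we can also decide the remaining case.

\begin{theorem}\label{thm:conformal}
Let $X\subset\R$ be a strongly separated self-conformal set of dimension $s$, and let $\mu$ be the normalised $s$-dimensional Hausdorff measure on $X$. If $\rrr=(cn^{-1/s})_n$ and $c^s=\gamma_{\mu,s}(X)$, then $X$ is $\Pb_\mu$-almost surely covered by $E_\rrr$.
\end{theorem}

Our last result illustrates Theorem \ref{thm:general} with sets that are far from convex. It is a random version of the inhomogeneous Littlewood problem of Cassels, see \cite{Shapira}. Here $\|\cdot\|$ is the distance to the nearest integer.

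\begin{proposition}\label{prop:littlewood}
If $\omega_1,\omega_2,\ldots$ are independent and uniform in $\T^2$, then almost surely
\[
\sup_{x\in\T^2}\liminf_{n\to\infty}\,n\log n\,\|x_1-\omega_{n,1}\|\,\|x_2-\omega_{n,2}\|=\frac1{4\log2}.
\]
\end{proposition}

\subsection{Structure of the article}
Section \ref{sec:general} contains the proofs of Theorem \ref{thm:general} and Proposition \ref{prop:VC}. We specialise to balls in Section \ref{sec:main}, and construct the example for Theorem \ref{thm:optimal} in Section \ref{sec:optimal}. The last three sections prove Theorem \ref{thm:polynomial}, Theorem \ref{thm:conformal} and Proposition \ref{prop:littlewood}. Theorem \ref{thm:AM} is used only in Section \ref{sec:conformal}.

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

Let $\Lambda$ be the sum of the laws of the $\xi_n$. After replacing $Y$ by $Y\times\N$ and $\xi_n$ by $(\xi_n,n)$, we may assume that $\Lambda$ is $\sigma$-finite. For $x\in X$, let $H_x=\{v\in Y\colon x\in B_v\}$. Then
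\[
K(x,y)=\Lambda(H_x\cap H_y).
\]
We work on $Y^\N$ with the completed product measure. Events defined by the existence of a point of $X$ or $A$ are analytic, and hence measurable. Constants in this section depend only on $C_0$ and $D$.

We begin with the double sampling estimate. We include its proof, since our variables are not identically distributed and the exact rate $e^{-t}$ is essential.

\begin{lemma}\label{lem:net}
Let $S\subset Y$ be a Borel set with $W=\Lambda(S)<\infty$, and let $t\geq0$. The probability that some $x\in X\setminus\bigcup_nB_n$ satisfies $\Lambda(H_x\cap S)\geq t$ is at most $C_1(1+W)^{2D}e^{-t}$.
\end{lemma}

\begin{proof}
Call the event in question $\mathcal E$. Taking $C_1\geq e^2$, we may assume that $2\leq t\leq W$. Put $m=\lceil t\rceil$ and $\xi^0_n=\xi_n$, and let $(\xi_n^i)_n$, $1\leq i\leq m$, be independent copies of the whole sequence. Write
\[
k_n(x)=\#\{0\leq i\leq m\colon\xi_n^i\in H_x\cap S\}.
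\]
Let $\mathcal E'$ be the event that some $x$ satisfies $\sum_nk_n(x)\geq m(t-1)$ and $\xi_n^0\notin H_x\cap S$ for all $n$.

Condition on a sequence $(\xi_n^0)_n$ in $\mathcal E$, and fix a point $x$ witnessing this. Then $\sum_nk_n(x)$ is a sum of independent indicators with finite mean $a\geq mt$ and variance at most $a$. By Cantelli's inequality, with probability at least $\frac12$ it is at least
\[
a-\sqrt a\geq mt-\sqrt{mt}\geq m(t-1).
\]
Hence $\Pb(\mathcal E)\leq2\Pb(\mathcal E')$.

Next, independently for each $n$, choose $i_n$ uniformly from $\{0,\ldots,m\}$ and interchange $\xi_n^0$ with $\xi_n^{i_n}$. This preserves the law of the array and all the numbers $k_n(x)$. Condition on the array before the interchange, and let $N$ be the number of its entries that lie in $S$. The points of $X$ produce at most $C_0(1+N)^D$ incidence patterns with these entries. For a fixed pattern with $\sum_nk_n\geq m(t-1)$, the probability that no chosen entry lies in $H_x\cap S$ is
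\[
\prod_n\Bigl(1-\frac{k_n}{m+1}\Bigr)\leq\exp\Bigl(-\frac{m(t-1)}{m+1}\Bigr)\leq e^{2-t}.
\]
Therefore $\Pb(\mathcal E')\leq C_0e^{2-t}\,\E(1+N)^D$. Since $N$ is a sum of independent indicators, its $j$th factorial moment is at most $(\E N)^j$. Thus $\E(1+N)^D\leq C(1+\E N)^D$. Finally, $1+\E N=1+(m+1)W\leq(1+W)^2$.
\end{proof}

Let $\Omega_0=\{A\not\subset\bigcup_nB_n\}$, and assume that $p=\Pb(\Omega_0)>0$. The set of pairs $(\xi,x)$ with $x\in A\setminus\bigcup_nB_{\xi_n}$ is analytic. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kechris}, there is a universally measurable map $f\colon\Omega_0\to A$ with $f(\xi)\notin\bigcup_nB_{\xi_n}$. Let $\nu$ be the image of $\Pb|_{\Omega_0}$ under $f$. It has total mass $p$ and is carried by $A$. Lemma \ref{lem:net} gives
\begin{equation}\label{eq:spread}
\nu\{y\colon\Lambda(H_y\cap S)\geq t\}\leq C_1(1+\Lambda(S))^{2D}e^{-t}
\end{equation}
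for every Borel set $S\subset Y$ and every $t\geq0$. This is all we shall use about $\nu$.

Since $\nu$ is deterministic, we may apply \eqref{eq:spread} to sets $S$ that are defined in terms of $\nu$ itself. Put
\[
S_j=\{v\in Y\colon\nu(B_v)>e^{-j}\},\qquad j\geq1.
\]
These Borel sets replace the usual collections of balls above a given radius.

\begin{lemma}\label{lem:scales}
There are a constant $L$ and a compact set $F\subset A$ with $\nu(F)\geq p/2$ such that
\[
\Lambda(H_x\cap S_j)\leq Lj\qquad\text{for all }x\in F,\ j\geq1.
\]
\end{lemma}

\begin{proof}
Let $S\subset S_j$ be a Borel set with $W=\Lambda(S)<\infty$. By Fubini's theorem and \eqref{eq:spread},
\begin{align*}
e^{-j}W&\leq\int_S\nu(B_v)\dd\Lambda(v)=\int\Lambda(H_y\cap S)\dd\nu(y)\\
&\leq\int_0^\infty\min\{1,C_1(1+W)^{2D}e^{-t}\}\dd t=1+\log C_1+2D\log(1+W).
\end{align*}
It follows that $1+W\leq Ce^j\sqrt{1+W}$. By $\sigma$-finiteness, $1+\Lambda(S_j)\leq C_2e^{2j}$.

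We now apply \eqref{eq:spread} again, with $S=S_j$. If $L$ is large enough, then for all $j\geq1$,
\[
\nu\{x\colon\Lambda(H_x\cap S_j)>Lj\}\leq C_1C_2^{2D}e^{(4D-L)j}\leq\tfrac14e^{-j}.
\]
The set $S_j$ is empty unless $e^{-j}<p$. So the union of these exceptional sets has measure at most $\frac14p/(1-e^{-1})<p/2$. Inner regularity now gives $F$.
\end{proof}

\begin{proposition}\label{prop:tail}
For all $x\in F$ and $j\geq1$,
\[
\nu\{y\colon K(x,y)\geq j+1\}\leq Cj^{2D}e^{-j}.
\]
\end{proposition}

\begin{proof}
If $K(x,y)\geq j+1$, then
\[
\Lambda(H_y\cap H_x\cap S_j)\geq j\qquad\text{or}\qquad\Lambda(H_y\cap H_x\setminus S_j)\geq1.
\]
By Lemma \ref{lem:scales} and \eqref{eq:spread} with $S=H_x\cap S_j$, the first alternative holds on a set of $\nu$-measure at most $C_1(1+Lj)^{2D}e^{-j}$. For the second, we split according to the sets $S_{i+1}\setminus S_i$ and note that parameters with $\nu(B_v)=0$ contribute nothing. This gives
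\[
\int\Lambda(H_y\cap H_x\setminus S_j)\dd\nu(y)=\int_{H_x\setminus S_j}\nu(B_v)\dd\Lambda(v)\leq\sum_{i\geq j}e^{-i}L(i+1)\leq Cje^{-j}.
\]
Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For (1), we may assume that $p>0$. Let $x\in F$. By Proposition \ref{prop:tail}, $K(x,\cdot)$ is finite $\nu$-almost everywhere, and
\[
\int\frac{e^{K(x,y)}}{(1+K(x,y))^{2D+2}}\dd\nu(y)\leq e^2+\sum_{j\geq1}\frac{e^{j+2}}{j^{2D+2}}\,Cj^{2D}e^{-j}\leq C'.
\]
Hence the normalised restriction of $\nu$ to $F$ has energy at most $2C'/p$. This proves \eqref{eq:mainineq}. Deleting finitely many of the $B_n$ changes $K$ by a bounded amount. So if the capacity vanishes, then almost surely $A\subset\bigcup_{n\geq N}B_n$ for every $N$.

Part (2) is Billard's argument \cite{Billard}. Let $\sigma\in\PPC(A)$ satisfy $I(K,\sigma)<\infty$, and write $p_n(x)=\Pb(x\in B_n)$. Choose $N$ and a compact set $Q\subset A$ with $\sigma(Q)>0$ on which $\sum_{n\geq N}p_n(x)^2\leq\frac14$. Put
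\[
M_k=\int_Q\prod_{n=N}^k\frac{1-\chi_{B_n}(x)}{1-p_n(x)}\dd\sigma(x).
\]
For $x,y\in Q$ and $n\geq N$, let $a=p_n(x)$, $b=p_n(y)$ and $q=\Pb(x,y\in B_n)$. Since $q\leq a,b\leq\frac12$,
\[
\frac{1-a-b+q}{(1-a)(1-b)}\leq1+q(1+4a+4b)\leq\exp(q+4a^2+4b^2).
\]
Thus $\E M_k=\sigma(Q)$ and $\E M_k^2\leq e^2I(K,\sigma)$. By the Cauchy--Schwarz inequality, $\Pb(M_k>0)$ is bounded away from zero. The sets $Q\setminus\bigcup_{n=N}^kB_n$ are compact and decreasing, so with positive probability they have a common point. The zero--one law completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:VC}]
Take a set $A$ of $2^m$ points shattered by $\mathcal C$, and identify it with $\{0,1\}^m$. For each $i\leq m$ and $a\in\{0,1\}$, choose a member of $\mathcal C$ with trace $\{x\in A\colon x_i=a\}$. Independently, keep each of these $2m$ sets with probability $q=m^{-2/3}$ and otherwise replace it by $\emptyset$. Then $A$ fails to be covered with probability $(1-q^2)^m$, which tends to one. On the other hand, $K(x,y)=q\,\#\{i\colon x_i=y_i\}$, so $\iint K\dd\nu\dd\nu\geq qm/2$ for every $\nu\in\PPC(A)$. By Jensen's inequality, $\capa(\theta K,A)\leq e^{-\theta qm/2}\to0$.
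\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Balls have complexity $(C_0,d)$, and for $B_n=B(\omega_n,r_n)$ the function $K$ of Theorem \ref{thm:general} is $K_{\mu,\rrr}$. It remains to see that square summability is automatic.

\begin{lemma}\label{lem:sparse}
Suppose that $I(\theta K,\nu)<\infty$ for some $\theta>0$. Then for $\nu$-almost every $x$, we have $\mu(B(x,r_n))\leq(\log n)^2/n$ for all large $n$.
\end{lemma}

\begin{proof}
Put $\varepsilon_n=(\log n)^2/n$ and $\Gamma_n=\{x\colon\mu(B(x,r_n))>\varepsilon_n\}$. Suppose that $\nu(\Gamma_n)>0$, and let $\nu_n$ be the normalised restriction of $\nu$ to $\Gamma_n$. The balls $B(\omega_i,r_n)$, $i\leq n$, divide $\R^d$ into at most $C_0n^d$ cells. So two independent points with law $\nu_n$ lie in the same cell with probability at least $(C_0n^d)^{-1}$. Averaging over the centres gives
\[
\iint\bigl(1-\mu(B(x,r_n)\triangle B(y,r_n))\bigr)^n\dd\nu_n(y)\dd\nu_n(x)\geq(C_0n^d)^{-1}.
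\]
Pairs for which the symmetric difference has measure at least $\varepsilon_n/2$ contribute at most $e^{-(\log n)^2/2}$. For the other pairs, $\mu(B(x,r_n)\cap B(y,r_n))\geq\varepsilon_n/2$, and so $K(x,y)\geq(\log n)^2/2$ because $\rrr$ is non-increasing. Therefore, for large $n$,
\[
I(\theta K,\nu)\geq\nu(\Gamma_n)^2(2C_0n^d)^{-1}e^{\theta(\log n)^2/2}.
\]
Hence $\sum_n\nu(\Gamma_n)<\infty$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (2) is a case of Theorem \ref{thm:general}(1). For (1), take $\nu\in\PPC(A)$ with $I(K,\nu)<\infty$. By Lemma \ref{lem:sparse}, there is a compact subset of $A$ of positive $\nu$-measure on which $\sum_n\mu(B(x,r_n))^2<\infty$. Theorem \ref{thm:general}(2) applies to this subset.

For the last claim, fix $x$ and $y$, and let $k(u)$ be the number of terms of \eqref{eq:K} that exceed $u$. The terms are non-increasing, so $K(x,y)=\int_0^1k(u)\dd u$ and $K_{\mu,\rrr^\lambda}(x,y)=\int_0^1\lfloor\lambda k(u)\rfloor\dd u$. Hence $\lambda K-1\leq K_{\mu,\rrr^\lambda}\leq\lambda K$. The claim follows from (1), (2) and \eqref{eq:compare}.
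\end{proof}

By Lemma \ref{lem:sparse}, an analytic set on which $\sum_n\mu(B(x,r_n))^{1+\varepsilon}=\infty$ satisfies the hypothesis of Theorem \ref{thm:main}(2), and so it is covered. This extends \cite[Proposition 2.5]{AM} to $\R^d$, a question left open there.

\begin{proof}[Proof of Corollary \ref{cor:dim}]
We use the standard codimension method, see \cite{Peres}. Both sides of the formula are countably stable, so we may assume that $A\subset B(0,\frac14)$. Fix $\alpha>0$. Let $E'$ be an independent random covering set whose centres are uniform in $[-\frac12,\frac12]^d$ and whose $n$th ball has volume $\alpha/(dn)$. Let $K'$ be its function \eqref{eq:K}. For $x,y\in A$, only the terms with $n\leq C|x-y|^{-d}$ are non-zero. Apart from boundedly many, they equal $\frac{\alpha}{dn}(1+O(|x-y|n^{1/d}))$. Thus
\[
K'(x,y)=\alpha\log(1/|x-y|)+O(1).
\]
By Frostman's theorem, the dimension of an analytic set is the supremum of the orders of its positive Riesz capacities \cite[Chapter 8]{Mattila}. So, given $E_\rrr$, Theorem \ref{thm:main} shows that $A\setminus E_\rrr$ is almost surely covered by $E'$ if its dimension is below $\alpha$, and almost surely not covered if its dimension is above $\alpha$. On the other hand, $E_\rrr\cup E'$ is the limsup of one sequence of independent balls, associated with the function $K+K'$.

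Suppose that the integral in the corollary is finite for some $\nu$. Lemma \ref{lem:sparse} and Theorem \ref{thm:general}(2) give $A\not\subset E_\rrr\cup E'$ almost surely. Hence $\dimh(A\setminus E_\rrr)\geq\alpha$ almost surely.

Now let $\alpha$ exceed the supremum, and suppose that $I_{2d+2}(K+K',\nu)<\infty$ for some $\nu\in\PPC(A)$. By Lemma \ref{lem:sparse}, after restricting $\nu$ we have $\mu(B(x,r_n))\leq C(\log n)^2/n$ for all $n\geq2$ and $x\in\spt\nu$. Only indices $n\leq C|x-y|^{-1/\delta}$ contribute to $K(x,y)$, so $K+K'\leq C\log^3(1/|x-y|)$ on the support of $\nu\times\nu$. The integral in the corollary is then finite for every exponent below $\alpha$, which is a contradiction. By Theorem \ref{thm:general}(1), $A\subset E_\rrr\cup E'$ almost surely, and so $\dimh(A\setminus E_\rrr)\leq\alpha$ almost surely.
\end{proof}

\section{Proof of Theorem \ref{thm:optimal}}\label{sec:optimal}

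\subsection{A finite configuration}
Put $h=\lfloor d/2\rfloor$. Let $V_m\subset\R^2$ be the vertex set of a regular $m$-gon, and let $P=V_m^h\subset\R^{2h}\subset\R^d$. For $i\leq h$ and $a\in V_m$, a hyperplane strictly separates $P_{i,a}=\{x\in P\colon x_i=a\}$ from the rest of $P$. Hence, for large $\rho>100\diam P$, each of the sets
\[
P_{i,a},\qquad P\setminus P_{i,a},\qquad P,\qquad\emptyset
\]
is the trace on $P$ of a ball of radius $\rho$. We can choose these balls so that their boundaries miss $P$ and their centres are at distance between $\rho/2$ and $3\rho$ from $P$. A similar copy of $P$ together with these balls will be called a \emph{cluster}.

We give weights to the balls of a cluster in two ways.
\begin{itemize}
\item In the \emph{first system}, each ball with trace $P\setminus P_{i,a}$ has weight $1$, and the ball with trace $\emptyset$ has weight $h(m-2)$.
\item In the \emph{second system}, each ball with trace $P_{i,a}$ has weight $1$, and the ball with trace $P$ has weight $h(m-2)$.
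\end{itemize}
All other weights are zero. The two systems have the same total weight. In both, the balls containing two given points $x,y\in P$ have total weight
\begin{equation}\label{eq:pairweight}
h(m-2)+\#\{i\colon x_i=y_i\}.
\end{equation}

\subsection{The set and the measures}
We construct closed balls, called \emph{pieces}, starting from one piece of level $0$. Suppose that there are $T_{k-1}$ disjoint pieces of level $k-1$. Choose $m_k\geq3$ with $\log m_k\geq kT_{k-1}$, and put
\[
\pi_k=m_k^he^{-hm_k},\qquad b_k=\lceil10/\pi_k\rceil.
\]
Inside each piece of level $k-1$, place $b_k$ clusters with $m=m_k$ and with balls of radius $\rho_k$. Take $\rho_k<\rho_{k-1}/10$, where $\rho_0=1$, so small that distinct clusters can be kept more than $10\rho_k$ apart. The pieces of level $k$ are disjoint closed balls of radius less than $\rho_k/100$ around the points of the clusters. We take them so small that they miss the boundaries of the cluster balls. Let $A$ be the compact set of points lying in a piece of every level.

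Let $z$ be the centre of a ball in a cluster of level $k$. The construction gives the following.
\begin{enumerate}
\item[(a)] If $j>k$, then $B(z,\rho_j)$ misses $A$.
\item[(b)] The ball $B(z,\rho_k)$ meets $A$ exactly in the pieces prescribed by its trace.
\item[(c)] If $j<k$, then $z$ lies in a piece of one cluster of level $j$, and $B(z,\rho_j)$ meets $A$ exactly in the pieces of that cluster.
\end{enumerate}

Let $W_k$ be the total weight at level $k$, and choose integers $N_k\geq4^kW_k^2(1+\sum_{j<k}N_j)$. Let $\rrr$ consist of consecutive blocks, where the $k$th block contains $N_k$ copies of $\rho_k$. The measure $\mu$ gives each centre of level $k$ its weight in the first system divided by $N_k$. The remaining mass is placed at one distant point. We define $\mu'$ in the same way from the second system. The identity in Theorem \ref{thm:optimal} follows from (a)--(c), \eqref{eq:pairweight} and the equality of the total weights.

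\subsection{Covering and capacity}
Under either measure, the probability that a centre of level $k$ is chosen in a block $j<k$ is at most $4^{-k}$. Also, the numbers of times the centres of level $k$ are chosen in block $k$ can be coupled with independent Poisson variables whose means are the weights. By the usual coupling of the binomial and Poisson laws, this fails with probability at most $W_k^2/N_k\leq4^{-k}$. By (a) and the Borel--Cantelli lemma, we may therefore study $A\cap E_\rrr$ in the model where each cluster ball of weight $w$ is present independently with probability $1-e^{-w}$.

In the second system, the probability that some cluster of level $k$ lacks its ball with trace $P$ is at most
\[
T_{k-1}b_ke^{-h(m_k-2)}\leq11e^{2h}T_{k-1}m_k^{-h}.
\]
This is summable, so $A$ is $\Pb_{\mu'}$-almost surely covered.

In the first system, suppose that for each $i$ exactly one ball with trace of the form $P\setminus P_{i,a}$ is present in a cluster. Then one point of that cluster is not covered by its balls. At level $k$, this event has probability $(m_k(e-1)e^{-m_k})^h\geq\pi_k$. Let $Z_k$ count the pieces of level $k$ not covered by balls of level at most $k$. Given the earlier levels, $Z_k$ dominates a binomial variable with mean at least $10Z_{k-1}$. On the event $Z_{k-1}\geq5^{k-1}$, Chebyshev's inequality bounds the conditional probability of $Z_k<5^k$ by $2\cdot5^{-k}$. So with probability at least $\frac12$ all $Z_k$ are positive. By compactness and the zero--one law, $A$ is $\Pb_\mu$-almost surely not covered.

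Finally, let $\nu\in\PPC(A)$ and $\kappa<h$. The pairs of points belonging to a common cluster of level $k$ have $\nu\times\nu$-measure at least $(T_{k-1}b_k)^{-1}$. By \eqref{eq:pairweight}, they satisfy $K_{\mu,\rrr}\geq h(m_k-2)$. Since $T_{k-1}\leq\log m_k$, for large $k$ we get
\[
I_\kappa(K_{\mu,\rrr},\nu)\geq\frac{e^{h(m_k-2)}}{(hm_k)^\kappa\,T_{k-1}b_k}\geq\frac{m_k^{h-\kappa}}{C\log m_k}.
\]
The right hand side tends to infinity, which proves Theorem \ref{thm:optimal}.\qed

\section{Polynomial radii}

\begin{proof}[Proof of Theorem \ref{thm:polynomial}]
Put
\[
G(x,y)=s\int_0^\infty\mu(B(x,r)\cap B(y,r))r^{-s-1}\dd r.
\]
Comparing the sum \eqref{eq:K} with an integral gives $c^sG-1\leq K_{\mu,\rrr}\leq c^sG$. By Theorem \ref{thm:main} and \eqref{eq:compare}, it suffices to prove that
\begin{equation}\label{eq:gamma}
\gamma_{\mu,s}(A)=\sup\{\lambda>0\colon\capa(\lambda G,A)>0\}.
\end{equation}

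Suppose that $\capa(\lambda G,A)>0$. Restricting a measure of finite energy, we find $\nu\in\PPC(A)$ and $M$ with $\int e^{\lambda G(x,y)}\dd\nu(y)\leq M$ for all $x\in\spt\nu$. Let $\varepsilon>0$. If $|x-y|<\varepsilon\rho$ and $r\geq\rho$, then $B(x,r)\subset B(y,(1+\varepsilon)r)$. Hence $G(x,y)\geq(1+\varepsilon)^{-s}\Phi(x,\rho)$, and
\[
\nu(B(x,\varepsilon\rho))\leq M\exp\bigl(-\lambda(1+\varepsilon)^{-s}\Phi(x,\rho)\bigr).
\]
Thus \eqref{eq:frostman} holds with the exponent $\lambda(1+\varepsilon)^{-s}$. This gives the inequality $\geq$ in \eqref{eq:gamma}.

Conversely, assume \eqref{eq:frostman}. For $u>0$, let $\rho_u(x)=\sup\{\rho>0\colon\Phi(x,\rho)\geq u\}$. Since $G(x,y)\leq\Phi(x,|x-y|/2)$, the inequality $G(x,y)>u$ forces $\rho_u(x)$ and $\rho_u(y)$ to be positive and at least $|x-y|/2$. Fix $x$ with $\rho=\rho_u(x)>0$. The set
\[
\{y\in\spt\nu\colon|x-y|\leq2\rho,\ \rho_u(y)\geq\rho\}
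\]
can be covered by a bounded number of balls of radius $\rho/C$ centred in it. By \eqref{eq:frostman}, each has measure at most $Ce^{-\lambda u}$. Integrating in $x$ and using the symmetry of $G$, we obtain $(\nu\times\nu)\{G>u\}\leq C'e^{-\lambda u}$. Hence $I(\lambda'G,\nu)<\infty$ for every $\lambda'<\lambda$.
\end{proof}

\section{Self-conformal sets at the critical constant}\label{sec:conformal}

Let $X$ be the attractor of at least two, and finitely many, $C^{1+\varepsilon}$ contractions $g_i$ of $[0,1]$ with non-vanishing derivatives, and assume that the sets $g_i(X)$ are disjoint. For a finite word $w$, write $g_w$ for the corresponding composition, $X_w=g_w(X)$ and $\ell_w=\diam X_w$. We use the following standard facts, see \cite[Chapters 4--5]{Falconer}. The measure $\mu$ is $s$-Ahlfors regular, and $\mu(g_w(F))=\int_F|g_w'|^s\dd\mu$ for Borel sets $F\subset X$. Uniformly in $w$, we have $|g_w'|\asymp\ell_w$ and
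\[
\bigl|\log|g_w'(y)|-\log|g_w'(z)|\bigr|\leq C|y-z|^\varepsilon,\qquad\operatorname{dist}(X_w,X\setminus X_w)\geq\ell_w/C.
\]

Put $\Phi_w=\sup_{x\in X_w}\Phi(x,\ell_w)$. By Ahlfors regularity, multiplying $\rho$ by a constant changes $\Phi(x,\rho)$ by a bounded amount. Also $\mu(B(x,r)\triangle B(y,r))\leq C|x-y|^s$, since we are on the line. Therefore
\begin{equation}\label{eq:cylinder}
\Phi(x,\ell_w)\geq\Phi_w-C\quad\text{and}\quad G(x,y)\geq\Phi_w-C\qquad\text{for }x,y\in X_w.
\end{equation}

\begin{lemma}\label{lem:subadd}
There is a constant $C_3\geq0$ such that $\Phi_{wv}\leq\Phi_w+\Phi_v+C_3$ for all words $w$ and $v$.
\end{lemma}

\begin{proof}
Let $y\in X_v$, $x=g_w(y)$ and $a=|g_w'(y)|$. By the facts above, there is a constant $u_0>0$ such that for $u\leq u_0$,
\[
B(x,au)\cap X\subset g_w\bigl(X\cap B(y,u+Cu^{1+\varepsilon})\bigr).
\]
As $s\leq1$, it follows that
\[
\mu(B(x,au))\leq a^s(1+Cu^\varepsilon)\,\mu(B(y,u+Cu^{1+\varepsilon}))\leq a^s\bigl(\mu(B(y,u))+C'u^{s+s\varepsilon}\bigr).
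\]
The error term is integrable against $u^{-s-1}\dd u$ on $(0,u_0)$. Hence $\Phi(x,a\ell_v)\leq\Phi(x,au_0)+\Phi(y,\ell_v)+C$. The lemma follows, since $a\ell_v\asymp\ell_{wv}$ and $au_0\asymp\ell_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conformal}]
Let $\lambda=\gamma_{\mu,s}(X)$. This is positive and finite, because $\Phi(x,\rho)\asymp\log(1/\rho)$ for $x\in X$ and small $\rho$. We claim that for every $k\geq1$,
\begin{equation}\label{eq:partition}
\sum_{|w|=k}e^{-\lambda(\Phi_w+C_3)}\leq1.
\end{equation}
Otherwise, the sum still exceeds $1$ when $\lambda$ is replaced by some $\lambda'>\lambda$. Choose a probability vector with $p_w\leq e^{-\lambda'(\Phi_w+C_3)}$ for $|w|=k$, and let $\nu$ be the associated Bernoulli measure on $X$. By Lemma \ref{lem:subadd}, $\nu(X_w)\leq e^{-\lambda'\Phi_w}$ whenever $|w|$ is a positive multiple of $k$. For $x\in X$ and small $\rho$, there is such a word with $B(x,\rho)\cap X\subset X_w$ and $\ell_w\leq C_k\rho$. So \eqref{eq:frostman} holds with the exponent $\lambda'$, contrary to the definition of $\lambda$.

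Now let $\nu\in\PPC(X)$ be arbitrary. By \eqref{eq:cylinder}, \eqref{eq:partition} and the Cauchy--Schwarz inequality,
\[
\sum_{|w|=k}\iint_{X_w\times X_w}e^{\lambda G}\dd\nu\dd\nu\geq C^{-1}\sum_{|w|=k}\nu(X_w)^2e^{\lambda(\Phi_w+C_3)}\geq C^{-1}
\]
for every $k$. If $I(\lambda G,\nu)$ were finite, the diagonal would be null, since $G=\infty$ there. The left hand side would then tend to zero by dominated convergence. Hence $\capa(\lambda G,X)=0$, and Theorem \ref{thm:AM} shows that $X$ is covered.
\end{proof}

\section{A multiplicative covering problem}

\begin{proof}[Proof of Proposition \ref{prop:littlewood}]
Put $\Pi(z)=\|z_1\|\,\|z_2\|$. For $c>0$ and $n\geq2$, let
\[
B_n=\{x\in\T^2\colon\Pi(x-\omega_n)<c/(n\log n)\}.
\]
These sets are open and have area $O(1/n)$. In the unit square they are described by boundedly many quadratic inequalities, so Theorem \ref{thm:general} applies. We have $K(x,y)=k(x-y)$, where
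\[
k(x)=\int_{\T^2}N(M(z))\dd z,\qquad M(z)=\max\{\Pi(z),\Pi(z-x)\},
\]
and $N(t)=\#\{n\geq2\colon n\log n<c/t\}$. Note that $N(t)\sim c/(t\log(1/t))$ as $t\to0$. Write $\|x_1\|=e^{-a}$ and $\|x_2\|=e^{-b}$, and put
\[
\Psi(a,b)=\int_0^a\!\!\int_0^b\frac{\dd v\dd u}{u+v}=(a+b)\log(a+b)-a\log a-b\log b.
\]

Fix $L\geq2$, and call the coordinate $z_i$ \emph{large} if $\|z_i\|\geq L\|x_i\|$. We split the integral defining $k(x)$ into three parts.

If both coordinates are large, then $\Pi(z)\leq M(z)\leq(1+1/L)^2\Pi(z)$. Substituting $\|z_1\|=e^{-u}$ and $\|z_2\|=e^{-v}$, we see that this region contributes $4c(1+O(1/L))\Psi(a,b)+o(a+b)$ as $a+b\to\infty$.

If only $z_2$ is large, then $M(z)\geq\|x_1\|\,\|z_2\|/4$. This region contributes $O_L(\int_0^b\frac{\dd v}{a+v})=O_L(\log(2+b))$. The case where only $z_1$ is large is symmetric.

If neither coordinate is large, put $\delta_i=\min\{\|z_i\|,\|z_i-x_i\|\}/\|x_i\|$. Then $M(z)^2\geq\Pi(z)\Pi(z-x)\geq\frac14\delta_1\delta_2\Pi(x)^2$. Since $N(t)\leq C/t$ for $t\leq\frac14$, this region contributes $O_L(1)$.

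Letting $L\to\infty$, we obtain $k(x)=4c\Psi(a,b)+o(a+b)$. The same estimates show that $k$ is bounded where $a+b$ is bounded. Now $\Psi$ is homogeneous of degree one and $\Psi(a,b)\leq(a+b)\log2$, with equality when $a=b$. The area element is $4e^{-a-b}\dd a\dd b$. Hence $\int e^{\theta k}$ is finite if $4c\theta\log2<1$ and infinite if $4c\theta\log2>1$.

Finally, $e^{\theta k}$ is an increasing limit of continuous positive definite functions. Expanding these in Fourier series gives $I(\theta K,\nu)\geq\int e^{\theta k}$ for every probability measure $\nu$, with equality for the Lebesgue measure. By Theorem \ref{thm:general} and \eqref{eq:compare}, the torus is almost surely covered by $\limsup_nB_n$ if $4c\log2>1$, and almost surely not covered if $4c\log2<1$. Applying this to rational $c$ proves the proposition.
\end{proof}

\end{document}
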